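# A short proof of the total variation bound between stable-driven and Brownian SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li, Schilling and Xu proved that replacing the Brownian noise of a dissipative SDE by $\alpha$-stable noise changes its law by $O(2-\alpha)$ in total variation, with a constant of order $d\log(1+d)$ in dimension $d$. We give a short, elementary proof of their full theorem. It uses no Malliavin calculus, no second-derivative estimates for the semigroups, and no regularity theory for the jump equation. It needs only a Lipschitz drift, and it improves the constant to $d^{3/4}\log(1+d)$.

## 1. Introduction

Let $B$ be a standard Brownian motion in $\mathbb R^d$. Let $L$ be the Lévy process with $\mathbb E e^{iu\cdot L_t}=e^{-t|u|^\alpha/2}$, where $1<\alpha<2$. Consider
$$
dX_t^x=b(X_t^x)\,dt+\sigma\,dL_t,\qquad dY_t^y=b(Y_t^y)\,dt+\sigma\,dB_t,
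$$
started at $x$ and $y$, with semigroups $P_t$ and $Q_t$. We assume that $\sigma$ is an invertible matrix and that, for some $\theta_0>0$ and $\theta_1,K\ge0$,
$$
|b(x)-b(y)|\le\theta_1|x-y|,\qquad \langle x-y,b(x)-b(y)\rangle\le-\theta_0|x-y|^2+K. \tag{H}
$$
We write $\|f\|$ for the supremum norm and $\|\mu-\nu\|_{\rm TV}=\sup_{\|f\|\le1}|\mu(f)-\nu(f)|$. This supremum is the same over Borel $f$ and over continuous $f$.

### Previous results

Deng, Li, Schilling and Xu [DLSX, Theorem 1.1] assume (H), and also that $b\in C^2$ has a bounded second derivative. They prove
$$
\begin{aligned}
\|\mathrm{law}(X_t^x)-\mathrm{law}(Y_t^y)\|_{\rm TV}
&\le C(t^{-1/2}\vee1)e^{-ct}|x-y|\\
&\quad+\frac{Cd\log(1+d)}{\alpha-1}(2-\alpha)\Big\{\big(t^{\frac12-\frac1\alpha}\log\tfrac1t\big)\vee1\Big\},
\end{aligned}\tag{1}
$$
with constants independent of $d$ and $\alpha$. For the invariant measures they deduce
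$$
\|\mu_\alpha-\mu_2\|_{\rm TV}\le \frac{Cd\log(1+d)}{\alpha-1}(2-\alpha),
$$
and they show that the rate $2-\alpha$ is optimal. The Wasserstein-1 analogue is due to Deng, Schilling and Xu [DSX].

Liu, Ren and Wu [LRW] obtain the rate $2-\alpha$ by another route, for $\sigma=I$ and $\alpha>12/7$. They prove pointwise heat kernel estimates on bounded time intervals by the parametrix method, and treat invariant measures by Harris's theorem. They allow locally Hölder drifts, which we do not. Their constants depend on $d$ in an unspecified way, so their results do not contain (1).

### What is new

From now on, $C$ and $c$ denote positive constants depending only on $\theta_0,\theta_1,K,\|\sigma\|_{\rm op},\|\sigma^{-1}\|_{\rm op}$.

**Theorem.** *Assume (H). For all $\alpha\in(1,2)$, $t>0$ and $x,y\in\mathbb R^d$,*
$$
\begin{aligned}
\|\mathrm{law}(X_t^x)-\mathrm{law}(Y_t^y)\|_{\rm TV}
&\le C(t^{-1/2}\vee1)e^{-ct}|x-y|\\
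&\quad+C(2-\alpha)\Big(d^{3/4}\log(1+d)+d^{1/2}\log^+\tfrac1t\Big).
\end{aligned}\tag{2}
$$
*The invariant probability measures $\mu_\alpha$ of $X$ and $\mu_2$ of $Y$ satisfy*
$$
\|\mu_\alpha-\mu_2\|_{\rm TV}\le C(2-\alpha)\,d^{3/4}\log(1+d). \tag{3}
$$

Since $1/(\alpha-1)>1$, and $t^{1/2-1/\alpha}\ge1$ for $t\le1$, this contains [DLSX, Theorem 1.1]. It also removes the hypothesis on $\nabla^2b$ and lowers the power of $d$. We do not claim that the exponent $3/4$ is optimal.

The main contribution is the proof. In [DLSX] the difference of the two generators is applied to $Q_sf$, whose Hessian has the non-integrable size $1/s$. To compensate, a smoothing estimate for $P_t$ is proved by anticipating Malliavin calculus along a regularised random time change. That proof also imports from [DSX] a Hessian estimate for $Q_t$ and asymptotics for the normalising constant of the fractional Laplacian.

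We never subtract the generators. Instead we compare each SDE with the rule "add the noise, then follow the ODE". The error is a commutator, which is a bounded operator on bounded functions. The rule and the commutator are both Gaussian integrals over $\mathbb R^d$, and they depend on $\alpha$ only through one random scale factor. The comparison therefore reduces to an inequality for one real random variable. No pointwise heat kernel bounds or parametrix series are needed either.

Several ingredients are classical. The rule is a Lie–Trotter splitting. The commutator is that of DiPerna and Lions [DL]; see [AF] for Gaussian versions. The ODE flow has been used to handle the drift of Lévy-driven equations in [KK, KKR]. Subordination is also used in [DLSX] and [LRW], and our last step is Lindeberg's telescoping sum.

Beyond basic stochastic calculus, we use two textbook facts. Throughout, $\xi$ is a standard Gaussian vector in $\mathbb R^d$.

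* **Subordination** ([S]; see (25.5) there for the moment). $L_t$ has the law of $\sqrt{S_t}\,\xi$, where $S_t>0$ is independent of $\xi$ and
$$
\mathbb Ee^{-rS_t}=e^{-\frac t2(2r)^{\alpha/2}},\qquad
\mathbb E\sqrt{S_t/t}=\Big(\frac t2\Big)^{p}\,\frac{\Gamma(\frac12-p)}{\Gamma(\frac12)},\qquad p=\frac{2-\alpha}{2\alpha}. \tag{4}
$$
* **Gaussian concentration** [BLM, Theorem 5.6]. If $g$ is 1-Lipschitz, then $\mathbb P(|g(\xi)-\mathbb Eg(\xi)|>r)\le2e^{-r^2/2}$.

## 2. Reductions

The first term of (2) is a known estimate for the Brownian equation alone [E, PW]. For completeness, we prove it in the appendix.

**Lemma 1.** *For bounded Borel $f$ we have $\operatorname{Lip}(Q_tf)\le\rho(t)\|f\|$, where $\rho(t)=C(t^{-1/2}\vee1)e^{-ct}$.*

Put $D_t=P_t-Q_t$. By Lemma 1 and the triangle inequality, (2) follows from
$$
\|D_tf\|\le C(2-\alpha)\Big(d^{3/4}\log(1+d)+d^{1/2}\log^+\tfrac1t\Big)\qquad\text{for }\|f\|\le1. \tag{5}
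$$
So does (3). Indeed, by invariance, for $t\ge1$,
$$
\|\mu_\alpha-\mu_2\|_{\rm TV}\le\iint \big(2\wedge\rho(t)|x-y|\big)\,\mu_\alpha(dx)\mu_2(dy)+C(2-\alpha)d^{3/4}\log(1+d),
$$
and the integral tends to $0$ as $t\to\infty$ by dominated convergence.

In proving (5) we may make three assumptions.

* **$\alpha\ge3/2$.** Otherwise (5) follows from $\|D_tf\|\le2$.
* **$b$ is smooth, with bounded derivatives of every positive order.** Mollification preserves (H) with the same constants and approximates $b$ uniformly. The solutions then converge pathwise by Gronwall's lemma, so (5) passes to the limit for continuous $f$, which suffices.
* **$\sigma=I$.** Below we use only a Lipschitz bound $\theta$ for $b$ and the conclusion of Lemma 1. Both survive the change of variables $x\mapsto\sigma^{-1}x$, up to factors $C$, and total variation is unchanged.

For $0<t\le1$, set
$$
\lambda=4\sqrt d,\qquad \delta(t)=(2-\alpha)\,\lambda\log\frac{2\lambda}t,\qquad A_t=\sqrt{S_t/t}.
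$$
Thus $L_t$ has the law of $\sqrt t\,A_t\xi$, while $B_t$ has the law of $\sqrt t\,\xi$.

## 3. A Duhamel formula with bounded remainder

Let $\phi_t$ be the flow of the ODE $\dot x=b(x)$, and let $\gamma_a$ be the density of $a\xi$ for $a>0$. Given $t\in(0,1]$, $x\in\mathbb R^d$ and a bounded Borel function $f$, put
$$
g(z)=f\big(\phi_t(x+\sqrt t z)\big),\qquad v(z)=\frac{b(x)-b(x+\sqrt t z)}{\sqrt t},\qquad w_a(z)=\frac{z\cdot v(z)}{a^2}-\operatorname{div}v(z).
$$
Then $v(0)=0$, $\operatorname{Lip}(v)\le\theta$ and $w_a\gamma_a=-\operatorname{div}(v\gamma_a)$. Define
$$
F(a)=\int g\,\gamma_a\,dz,\qquad G(a)=\int g\,w_a\gamma_a\,dz,
$$
and the four operators
$$
R_tf(x)=\mathbb EF(A_t),\quad J_tf(x)=\mathbb EG(A_t),\qquad \bar R_tf(x)=F(1),\quad \bar J_tf(x)=G(1).
$$
Since $|w_a(z)|\le\theta(|z/a|^2+d)$, the operators $J_t$ and $\bar J_t$ are given by signed kernels of total variation at most $2\theta d$.

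**Lemma 2.** *For bounded Borel $f$ and $0<t\le1$,*
$$
P_tf=R_tf+\int_0^tP_{t-s}J_sf\,ds,\qquad Q_tf=\bar R_tf+\int_0^tQ_{t-s}\bar J_sf\,ds.
$$

*Proof.* At a fixed point $x$, each side integrates $f$ against a finite signed measure. So we may take $f\in C_c^\infty$.

The functions $f_s=f\circ\phi_s$, $0\le s\le t$, are smooth and supported in a common compact set. Differentiating $f_{s+r}=f_s\circ\phi_r$ at $r=0$ gives $\partial_sf_s=b\cdot\nabla f_s$.

Let $\mathcal L$ be the generator of $L$. The function $u_s(x)=\mathbb Ef_s(x+L_s)=R_sf(x)$ is bounded and of class $C^{1,2}$, with $u_0=f$ and
$$
\partial_su_s(x)=\mathcal Lu_s(x)+\mathbb E(b\cdot\nabla f_s)(x+L_s).
$$
Hence, with $g$ and $v$ formed at time $s$,
$$
\begin{aligned}
(\mathcal L+b\cdot\nabla-\partial_s)u_s(x)
&=\mathbb E\big[(b(x)-b(x+L_s))\cdot\nabla f_s(x+L_s)\big]\\
&=\mathbb E\int v\cdot\nabla g\;\gamma_{A_s}\,dz=J_sf(x).
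\end{aligned}
$$
The last step is integration by parts.

By Itô's formula, $u_{t-r}(X_r)-\int_0^rJ_{t-s}f(X_s)\,ds$ is a local martingale on $[0,t]$. It is bounded, so its expectations at $r=0$ and $r=t$ agree. This is the first identity. The second has the same proof, with $B$ in place of $L$ and $1$ in place of $A_s$. ∎

## 4. Replacing the random scale by 1

The next lemma is the only place where the stable and Gaussian laws are compared. The idea is to bound a Taylor remainder by a function whose expectation is given by (4).

**Lemma 3.** *Let $H\in C^2(0,\infty)$ satisfy $|H|\le\lambda$ on $(0,1]$, and $|H'|\le\lambda$, $|H''|\le\lambda^2$ on $[\frac12,\infty)$. Then*
$$
|\mathbb EH(A_t)-H(1)|\le C\delta(t),\qquad 0<t\le1.
$$

*Proof.* Write $A=A_t$ and $\delta=\delta(t)$, and put
$$
U=\lambda(A-1),\qquad V=\lambda(A^2-1)=(A+1)U=2U+U^2/\lambda.
$$
In (4) we have $p\le1/6$, and $\Gamma$ is Lipschitz on $[\frac13,\frac12]$. Using $1-e^{-r}\le r$, we get
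$$
|\mathbb EU|\le C\lambda p\log\tfrac2t\le C\delta,\qquad
\mathbb Ee^{-V}=\exp\Big(\lambda\big[1-(2\lambda/t)^{-(2-\alpha)/2}\big]\Big)\le e^\delta. \tag{6}
$$

The hypotheses give $|H(A)-H(1)|\le4|U|$, as one sees by treating $A\ge\frac12$ and $A<\frac12$ separately. If $|U|\le1$, then $A\ge\frac34$ and Taylor's formula applies. Therefore
$$
|H(A)-H(1)-\lambda^{-1}H'(1)U|\le5\min(U^2,|U|)\le60\,(e^{-V}-1+2U). \tag{7}
$$
The second inequality is clear for $U\ge1$. For $U\le1$, let $\varphi(r)=e^{-r}-1+r$. Since $V$ has the sign of $U$ and $|V|\ge|U|$,
$$
\varphi(V)\ge\varphi(U)\ge U^2/2-U^3/6\ge U^2/3.
$$
As $\lambda\ge4$, this gives $e^{-V}-1+2U=\varphi(V)-U^2/\lambda\ge U^2/12$, which proves (7).

If $\delta\le1$, take expectations in (7) and use (6).

If $\delta>1$, note that $U^-\le V^-$, and that $e^{\mathbb EV^-}\le\mathbb Ee^{V^-}\le1+e^\delta$ by Jensen's inequality. Hence
$$
\mathbb E|H(A)-H(1)|\le4\,\mathbb E|U|=4\,\mathbb EU+8\,\mathbb EU^-\le C\delta. \qquad ∎
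$$

To treat bounded and Lipschitz test functions together, put
$$
N(f)=\min\{\|f\|,\ \lambda^{-1/2}\operatorname{Lip}(f)\},
$$
where $\operatorname{Lip}(f)=\infty$ is allowed.

**Lemma 4.** *There is $C_0\ge1$, depending only on $\theta$, such that for $0<t\le1/\lambda$ and bounded Borel $f$,*
$$
\begin{gathered}
\|(R_t-\bar R_t)f\|\le C_0\,\delta(t)N(f),\qquad
\|(J_t-\bar J_t)f\|\le C_0\lambda\,\delta(t)N(f),\\
\|\bar J_tf\|\le C_0\lambda N(f).
\end{gathered}
$$

*Proof.* Fix $t$ and $x$. We have $\|g\|\le\|f\|$ and $\operatorname{Lip}(g)\le e^{\theta}\lambda^{-1/2}\operatorname{Lip}(f)$. By homogeneity, it suffices to prove the bounds without the factor $N(f)$, assuming that $\|g\|\le1$ or $\operatorname{Lip}(g)\le1$.

Let $q_a$ be either $1$ or $w_a/\lambda$. Then $H(a)=\int g\,q_a\gamma_a\,dz$ is $F(a)$ or $G(a)/\lambda$, respectively, and $\int q_a\gamma_a\,dz$ is identically $1$ or identically $0$. Subtracting a constant from $g$ therefore changes none of the three quantities to be bounded. After subtracting $g(0)$, we have $|g(z)|\le2+|z|$, and either $\|g\|\le2$ or $\operatorname{Lip}(g)\le1$.

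Write $\|\cdot\|_r$ for the norm of $L^r(\gamma_a)$, and let $m_a=\int g\gamma_a\,dz$. We claim that for $k=0,1,2$,
$$
\|g-m_a\|_4\le C(1+a),\qquad
\Big\|\frac{\partial_a^k\gamma_a}{\gamma_a}\Big\|_4\le C\Big(\frac\lambda a\Big)^k,\qquad
\|\partial_a^kq_a\|_2\le C\Big(\frac\lambda a\Big)^k. \tag{8}
$$

The first bound is trivial if $\|g\|\le2$. Otherwise it follows from Gaussian concentration.

For the second, put $\eta=|z/a|^2-d$. Then
$$
\partial_a\gamma_a=a^{-1}\eta\,\gamma_a,\qquad \partial_a^2\gamma_a=a^{-2}(\eta^2-3\eta-2d)\,\gamma_a.
$$
Under $\gamma_a$, the variable $\eta$ is a sum of $d$ independent copies of the centred variable $\xi_1^2-1$. So $\|\eta\|_8\le C\sqrt d$, and the second bound follows.

The third bound is trivial for $q_a=1$, so let $q_a=w_a/\lambda$. For $k=1,2$ it follows from $|\partial_a^kw_a|\le6\theta a^{-k}|z/a|^2$. For $k=0$, put $u(z)=v(az)/a$, which is $\theta$-Lipschitz and vanishes at $0$. Two Gaussian integrations by parts give, with all functions evaluated at $\xi$,
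$$
\begin{aligned}
\|w_a\|_2^2=\mathbb E(\xi\cdot u-\operatorname{div}u)^2
&=\mathbb E\big[u\cdot\nabla(\xi\cdot u-\operatorname{div}u)\big]\\
&=\mathbb E|u|^2+\mathbb E\sum_{i,j}\partial_iu_j\,\partial_ju_i\le2\theta^2d.
\end{aligned}
$$
This proves (8).

For $k=1,2$, the function $\partial_a^k(q_a\gamma_a)$ has integral zero. Leibniz's rule, Hölder's inequality with exponents $4,4,2$, and (8) give
$$
|H^{(k)}(a)|=\Big|\int(g-m_a)\,\partial_a^k(q_a\gamma_a)\,dz\Big|\le C(1+a)\Big(\frac\lambda a\Big)^k\le C\lambda^k\qquad\text{for }a\ge\tfrac12.
$$
For $a\le1$ we have $|H(a)|\le\|g\|_2\|q_a\|_2\le C\lambda$. So Lemma 3 applies to $H/C$, which proves the first two assertions. The third follows from $|G(1)|\le\|g-m_1\|_2\|w_1\|_2\le C\lambda$. ∎

## 5. Proof of the theorem

It remains to prove (5). Let $\tau=1/(4C_0\lambda)$.

**Short times.** Subtracting the two identities of Lemma 2 gives
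$$
D_tf=(R_t-\bar R_t)f+\int_0^tP_{t-s}(J_s-\bar J_s)f\,ds+\int_0^tD_{t-s}\bar J_sf\,ds.
$$
Let $M$ be the supremum of $\|D_tf\|/\delta(t)$ over $0<t\le\tau$ and Borel $f$ with $\|f\|\le1$. It is finite, since $M\le2/\delta(\tau)$.

We have $\int_0^t\delta(s)\,ds\le2t\,\delta(t)$. So for $t\le\tau$, Lemma 4 yields
$$
\|D_tf\|\le C_0(1+2\lambda\tau+2\lambda\tau M)\,\delta(t)N(f)=\Big(C_0+\frac12+\frac M2\Big)\delta(t)N(f).
$$
Since $N(f)\le\|f\|$, this forces $M\le2C_0+1$. Substituting back, we get
$$
\|D_tf\|\le(2C_0+1)\,\delta(t)N(f),\qquad 0<t\le\tau. \tag{9}
$$
As $\delta(t)\le C(2-\alpha)\sqrt d\,\big(\log(1+d)+\log\frac1t\big)$, this proves (5) for $t\le\tau$.

**Long times.** For $t>\tau$, write $t=nh$ with $n\in\mathbb N$ and $\tau/2\le h\le\tau$. Then
$$
D_t=P_h^n-Q_h^n=\sum_{k=0}^{n-1}P_{(n-1-k)h}\,D_h\,Q_{kh}.
$$
Let $\|f\|\le1$. By Lemma 1, $N(Q_{kh}f)\le\lambda^{-1/2}\rho(kh)$ for $k\ge1$. Since $\rho$ is decreasing and integrable,
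$$
\sum_{k\ge1}\rho(kh)\le\frac1h\int_0^\infty\rho(s)\,ds\le C\lambda.
$$
Applying (9) to each term of the sum, we obtain
$$
\|D_tf\|\le C\delta(h)\,(1+\lambda^{1/2})\le C(2-\alpha)\lambda^{3/2}\log\lambda\le C(2-\alpha)\,d^{3/4}\log(1+d).
$$
This proves (5), and hence the theorem. ∎

## Appendix. Proof of Lemma 1

This is the standard reflection coupling argument [LR, E, PW], for general $\sigma$.

Let $x\ne y$ and $Y=Y^x$. Let $\hat Y$ start at $y$ and solve the same equation driven by $(I-2\nu\nu^\top)\,dB$, where $\nu$ is the unit vector in the direction of $\sigma^{-1}(Y-\hat Y)$. After the meeting time $\zeta$, set $\hat Y=Y$. By Lévy's characterisation, $\hat Y$ has the law of $Y^y$. Hence
$$
|Q_tf(x)-Q_tf(y)|\le2\|f\|\,\mathbb P(\zeta>t).
$$

The noise in $Y-\hat Y$ is parallel to $Y-\hat Y$. So before time $\zeta$, the distance $r_t=|Y_t-\hat Y_t|$ satisfies $dr_t=\beta_t\,dt+s_t\,dW_t$, where $W$ is a real Brownian motion and
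$$
\beta_t\le\min\Big\{\theta_1r_t,\ \frac K{r_t}-\theta_0r_t\Big\},\qquad
s_t=\frac{2r_t}{|\sigma^{-1}(Y_t-\hat Y_t)|}\ge\kappa:=\frac2{\|\sigma^{-1}\|_{\rm op}}.
$$

*The case $t\le1$.* On $\{\zeta>t\}$, for all $t'\le t$,
$$
0<e^{-\theta_1t'}r_{t'}\le r_0+\int_0^{t'}e^{-\theta_1u}s_u\,dW_u.
$$
The stochastic integral is a time-changed Brownian motion. On this event, that Brownian motion stays above $-r_0$ for a time at least $\kappa^2e^{-2\theta_1}t$. The reflection principle gives $\mathbb P(\zeta>t)\le Cr_0/\sqrt t$.

*The case $t>1$.* Put
$$
\ell=\frac{\theta_1+1}{\kappa^2},\qquad m=(\theta_0+\theta_1)e^{2\ell K/\theta_0},\qquad \psi(r)=\int_0^r\big(1+me^{-\ell u^2}\big)\,du.
$$
Then $r\le\psi(r)\le(1+m)r$. Before time $\zeta$, the drift of $\psi(r_t)$ is
$$
\psi'(r_t)\beta_t+\tfrac12s_t^2\psi''(r_t)\le\beta_t-me^{-\ell r_t^2}r_t\le-\tfrac12\theta_0r_t.
$$
For the last step, use $\beta_t\le\theta_1r_t$ when $r_t^2\le2K/\theta_0$, and $\beta_t\le K/r_t-\theta_0r_t$ otherwise.

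Thus $e^{ct}\psi(r_t)$ is a nonnegative supermartingale for $c=\theta_0/(2+2m)$, and $\mathbb Er_t\le(1+m)e^{-ct}r_0$. The Markov property at time $t-1$ and the first case give
$$
\mathbb P(\zeta>t)\le C\,\mathbb Er_{t-1}\le Ce^{-ct}|x-y|. \qquad ∎
$$
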